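# Exact thresholds for isoperimetry under a convexity defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe and Kolesnikov showed that strong integrability of a measure can compensate for non-convexity of its potential. For radial defects of at most quadratic growth, we determine exactly how much integrability is needed and find the best asymptotic isoperimetric constant. This settles the critical exponent in Wang's criterion: the spectral gap survives, but the log-Sobolev inequality can fail. We also prove a dimension-free Cheeger inequality at the endpoint excluded from E. Milman's theorem, answer a question of Barthe and Kolesnikov, and show that Wang's constant $\theta_0\in[1,1+\sqrt2]$ equals $1$.

## 1. Setting and known results

Let $M$ be a complete connected smooth Riemannian $n$-manifold without boundary. Let $\mu=e^{-V}\mathrm{vol}$ be a probability measure with $V\in C^2$. Fix $o\in M$ and write
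$$\rho=d(o,\cdot),\qquad \mathrm{Ric}_V=\mathrm{Ric}+\mathrm{Hess}\,V,\qquad \mathcal L=\Delta-\langle\nabla V,\nabla\cdot\rangle,\qquad A_r=\{d(\cdot,A)\le r\}.$$

Let $P(A)$ be the perimeter with weight $e^{-V}$. It is at most the Minkowski content $\mu^+(\partial A)$, so our lower bounds hold for both. The isoperimetric profile, Cheeger constant and concentration function are
$$I(v)=\inf_{\mu(A)=v}P(A),\qquad h(\mu)=\inf_{0<v\le1/2}\frac{I(v)}v,\qquad \alpha_\mu(r)=\sup_{\mu(A)\ge1/2}\big(1-\mu(A_r)\big).$$

The *convexity defect* of a unit-speed minimizing geodesic $\gamma:[0,t]\to M$ is, as in [BK],
$$\mathcal D(\gamma)=-\int_0^t(t-s)\,\mathrm{Ric}_V(\dot\gamma,\dot\gamma)\,ds .$$
For the segment from $x$ to $y$ in $\mathbb R^n$, it equals $\mathcal D_V(x,y)=V(x)+\langle\nabla V(x),y-x\rangle-V(y)$.

Given a continuous non-decreasing $c$ with $c(0)=0$, we say that $(D_c)$ holds if $\mathcal D(\gamma)\le c(t)$ for all such $\gamma$. For example, $\mathrm{Ric}_V\ge-K$ implies $(D_c)$ with $c(t)=Kt^2/2$.

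An inequality $I(v)\ge\kappa v\log^\beta(1/v)$ on $(0,\frac12]$ implies the Poincaré inequality if $\beta=0$, a tight modified log-Sobolev inequality if $0<\beta<\frac12$ [Ko], and the log-Sobolev inequality (LSI) if $\beta=\frac12$ [Le]. See [M2, §2] for these implications on manifolds.

The best previous results that I know of are the following.

1. Wang [W1] proved LSI when $\mathrm{Ric}_V\ge-K$ and $\int e^{\delta\rho^2}d\mu<\infty$ for some $\delta>K/2$. Chen and Wang [CW] gave counterexamples for $\delta<K/2$.

2. On $\mathbb R^n$, Barthe and Kolesnikov assume $\mathcal D_V(x,y)\le c(y-x)$ for a convex cost $c$. They obtain a defective modified LSI if $e^{(1+\varepsilon)c(y-x)}\in L^1(\mu\otimes\mu)$ [BK, Thm 5.16]. Their isoperimetric inequality, which extends Bobkov's [Bo], needs a radial cost and the factor $3+\varepsilon$ [BK, Prop. 5.10, Thm 5.11]. They ask whether $1+\varepsilon$ suffices, and note that their method does not seem to extend to manifolds [BK, Rem. 5.15].

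3. Milman [M1] improved their Riemannian result [BK, Thm 7.2]. He assumes $\mathrm{Ric}_V\ge-K$ and $\alpha_\mu\le e^{-\psi}$, and proves $I(v)\ge\kappa v\log(1/v)/\psi^{-1}(\log(1/v))$ for small $v$, with dimension-free constants. When $K>0$, he requires $\psi(r)\ge\delta r^2$ for large $r$, with $\delta>K/2$.

4. Wang [W2] considers the conditions
$$\mathrm{Ric}\ge-C-\sigma^2\rho^2,\qquad \mathrm{Hess}\,V\ge\delta\ \text{ outside a compact set}.\tag{W}$$
He defines $\theta_0$ as the least constant such that (W) and $\delta>\theta_0\sigma\sqrt{n-1}$ imply LSI. He proves $1\le\theta_0\le1+\sqrt2$ and leaves the value open. For $\delta>\sigma\sqrt{n-1}$, Cattiaux, Guillin and Wu [CGW] obtain the weaker Talagrand inequality and note that LSI is unknown in the remaining range.

## 2. New results

**Theorem A (exact criterion and best constant).** Suppose that $c(t)/t$ is non-decreasing and $c(t)/t^2$ is non-increasing. Let $\psi:[0,\infty)\to[0,\infty)$ be convex and non-decreasing, with $\psi(r)/r\to\infty$. For $\beta\in[0,1)$ put
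$$\Lambda=\sup_{L\ge0}\ \liminf_{r\to\infty}\frac{\psi(r)-c(r-L)}{r\,\psi(r)^\beta}.$$

*(i) If $(D_c)$ holds and $\int e^{\psi(\rho)}d\mu<\infty$, then*
$$\liminf_{v\to0}\frac{I(v)}{v\log^\beta(1/v)}\ \ge\ \Lambda_+:=\max(\Lambda,0).$$

*(ii) If $\Lambda<\infty$, then on every $\mathbb R^n$ some smooth $V$ satisfies these hypotheses and gives equality. If $\Lambda\le0$, this example violates the Poincaré inequality when $\beta=0$, and LSI when $\beta=\frac12$.*

The profile $I$ is bounded away from zero on compact subsets of $(0,1)$ (§3). So the hypotheses force $I(v)\ge\kappa v\log^\beta(1/v)$ on $(0,\frac12]$, for some $\kappa>0$, **if and only if $\Lambda>0$**. Here are three cases, with $K>0$.

- **The critical exponent.** Suppose $\mathrm{Ric}_V\ge-K$ and $\int e^{K\rho^2/2-C\rho}d\mu<\infty$ for some $C\ge0$. Taking $\psi=\frac K2(r-C/K)_+^2$ and $\beta=0$ gives $I(v)/v\to\infty$, hence a spectral gap. LSI can nevertheless fail, even when $C=0$.
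- **Wang's range.** For $c=Kt^2/2$, $\psi=\delta r^2$ with $\delta>K/2$, and $\beta=\frac12$, the best constant is $(\delta-K/2)/\sqrt\delta$.
- **Subquadratic defects.** Let $c=t^p$ with $1<p<2$. For $\psi=(1+\varepsilon)c$ and $\beta=1-1/p$, the best constant is $\varepsilon(1+\varepsilon)^{-\beta}$. For $\psi=c$, even the spectral gap can fail.

**Theorem B (dimension-free bounds).** *Assume $(D_c)$, with no growth restriction on $c$.*

*(i) Let $0\le u<v<w\le1$ and $R>0$. Suppose every closed set with $\mu(A)>u$ has $\mu(A_R)\ge w$. Then*
$$I(v)\ge\frac{v-u}{R}\,\log\Big(1+e^{-c(R)}\,\frac{w-v}{v-u}\Big).$$

*(ii) Let $s,\lambda>0$, and suppose $\alpha_\mu(s+t)\le\frac15e^{-c(t)-\lambda t}$ for all $t\ge0$. Then*
$$h(\mu)\ge\min\Big(\lambda,\ \frac{e^{-c(s)}}{3s}\Big).$$

Part (i) with $u=v/2$ and $w=1/2$ gives
$$I(v)\ge\frac v{2r}\log\Big(1+\frac{e^{-c(r)}}{2v}\Big)\qquad\text{whenever } 2\alpha_\mu(r)\le v\le\tfrac14 .$$
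This is a bound of Milman's type for an arbitrary defect, with no growth condition.

Part (ii) reaches the endpoint $\delta=K/2$. Suppose $\mathrm{Ric}_V\ge-K$ and, for some $L\ge0$, $\alpha_\mu(L+r)\le e^{-Kr^2/2}$ for all $r\ge0$. Taking $\lambda=2\sqrt K$ and using $e^{-2}<\frac15$, we obtain
$$h(\mu)\ge\frac{e^{-Ks^2/2}}{3s},\qquad s=L+\frac2{\sqrt K}.$$
This threshold is optimal. By Theorem A(ii) and Markov's inequality, $Kr^2/2$ cannot be replaced by any $\psi$ as in Theorem A with $(Kr^2/2-\psi(r))/r\to\infty$.

**Theorem C (unbounded curvature).** *Let $n\ge2$ and $p,\varepsilon,C>0$. Assume*
$$\mathrm{Ric}\ge-C(1+\rho)^{2p},\qquad \mathrm{Hess}\,V\ge-C(1+\rho)^{p-1},$$
*and that $\mathcal L\rho\le-\varepsilon\rho^p$ outside a compact set and the cut locus of $o$. Then, for some $\kappa>0$,*
$$I(v)\ge\kappa v\log^{p/(p+1)}(1/v),\qquad 0<v\le\tfrac12.$$
*In particular, (W) with $\delta>\sigma\sqrt{n-1}$ implies Gaussian isoperimetry and LSI. Hence $\theta_0=1$.*

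**Theorem D (non-radial defects).** *Let $B\subset M$ be a ball and $\Phi\ge0$ a measurable function. Suppose $\mathcal D(\gamma)\le\Phi(x)$ for every minimizing geodesic from a point $x\in M$ to a point of $B$. Assume that $\rho$ and $e^{(1+\varepsilon)\Phi}$ are $\mu$-integrable for some $\varepsilon>0$. Define $r(v)$ by $\mu(\rho>r(v))=v$. Then, for some $\kappa>0$,*
$$I(v)\ge\kappa\,\frac{v\log(1/v)}{r(v)},\qquad 0<v\le\tfrac12 .$$

As shown in §7, Theorem D replaces $3+\varepsilon$ by $1+\varepsilon$ in [BK, Prop. 5.10, Thm 5.11], answering their question. By Theorem A, the factor $1+\varepsilon$ cannot be replaced by $1$. The constants in Theorems C and D are not claimed to be dimension-free.

**Methods.** Theorems A(i), B and C use isoperimetric regions and the Heintze–Karcher estimate, following Gromov, Buser [Bu], Morgan [Mo2] and Milman [M1]. We select the region by a classical volume penalization, which controls its perimeter and mean curvature together. The examples are in the spirit of the one-dimensional constructions in [W1, CW]. Theorem D combines the above-tangent lemma of [CMS, BK] with a cutoff.

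## 3. Tools

We use three standard facts; see [Mo1, §3.10], [Mo2] and [M1, §2]. For $n=1$ they are elementary, with $m\equiv0$ in (1) below.

**Compactness.** Since $\mu$ is finite, a sequence of sets of bounded perimeter has a subsequence converging in $L^1(\mu)$, and $P$ is lower semicontinuous. So the minimization problems below have solutions. Since $M$ is connected, it also follows that $\inf_{[a,1-a]}I>0$ for $0<a\le\frac12$.

**Regularity.** Call $A$ an *isoperimetric region* if $0<\mu(A)<1$ and $P(A)=I(\mu(A))$. After a null modification, such an $A$ is closed and has the same boundary as $A'=\overline{M\setminus A}$. This boundary is null, and $A'$ is also an isoperimetric region.

The regular part $\Sigma$ of $\partial A$ is a relatively open $C^2$ hypersurface, and its weighted area measure $S$ has mass $P(A)$. Every point of $A$ nearest to a point outside $A$ lies in $\Sigma$.

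Let $\mathbf n$ be the outer normal, and let $H_A=\operatorname{div}_\Sigma\mathbf n-\langle\nabla V,\mathbf n\rangle$ be the weighted mean curvature. Under a compactly supported variation $\phi\mathbf n$ of $\Sigma$, the derivatives of $\mu(A)$ and $P(A)$ are $\int\phi\,dS$ and $\int H_A\phi\,dS$.

**Jacobian comparison.** For $x\in\Sigma$, put $\gamma_x(t)=\exp_x(t\mathbf n)$ and $\tau(x)=\sup\{t:d(\gamma_x(t),A)=t\}$. On $[0,\tau(x))$, the Jacobian $j_x$ of the normal exponential map is positive, and $m=(\log j_x)'$ satisfies
$$m'\le-\frac{m^2}{n-1}-\mathrm{Ric}(\dot\gamma_x,\dot\gamma_x),\qquad m(0)=\operatorname{div}_\Sigma\mathbf n.\tag1$$
Put $J_x(t)=j_x(t)e^{V(x)-V(\gamma_x(t))}$. For Borel $E\subset M\setminus A$,
$$\mu(E)\le\int_\Sigma\int_0^{\tau(x)}\mathbf 1_E(\gamma_x(t))\,J_x(t)\,dt\,dS(x).\tag2$$

By (1), $(\log J_x)''\le-\mathrm{Ric}_V(\dot\gamma_x,\dot\gamma_x)$. Also $J_x(0)=1$ and $(\log J_x)'(0)=H_A(x)$. Integrating twice gives $\log J_x(t)\le H_A(x)t+\mathcal D(\gamma_x|_{[0,t]})$. Thus, if $(D_c)$ holds and $H_A\le H$ for some $H>0$, then
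$$\mu(A_t\setminus A)\le P(A)\,e^{c(t)}\,\frac{e^{Ht}-1}{H}.\tag3$$

**Lemma.** *Let $0\le u<v<1$ and $H>I(v)/(v-u)$. There is an isoperimetric region $A$ with*
$$u<\mu(A)\le v,\qquad P(A)\le I(v),\qquad H_A\le H.$$

*Proof.* Let $A$ minimize $P(A)-H\mu(A)$ subject to $u\le\mu(A)\le v$. Then
$$P(A)-H\mu(A)\le I(v)-Hv<-Hu.$$
This gives $\mu(A)>u$ and $P(A)\le I(v)$. The set $A$ minimizes perimeter for its own measure, so it is an isoperimetric region. Since $\mu(A)>u$, small inward variations are admissible. Hence $\int(H-H_A)\phi\,dS\ge0$ for all $\phi\ge0$. ∎

## 4. Proof of Theorem B

**(i)** Let $H>I(v)/(v-u)$ and take $A$ from the Lemma. Then $\mu(A_R)\ge w$ and $P(A)/H\le v-u$. By (3),
$$w-v\le(v-u)\,e^{c(R)}(e^{HR}-1).$$
Solve for $H$ and let $H\downarrow I(v)/(v-u)$.

**(ii)** Put $H=\min(\lambda,e^{-c(s)}/(3s))$, and suppose $h(\mu)<H$. Then the functional
$$P(A)-H\min\big(\mu(A),1-\mu(A)\big)$$
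has a negative minimum. Passing to the complement if necessary, choose a minimizer $A$ with $v=\mu(A)\in(0,\frac12]$. It is an isoperimetric region, and $P(A)<Hv$. Since $\min(t,1-t)$ is $1$-Lipschitz, variations in both directions give $|H_A|\le H$. So (3) applies to both $A$ and $A'$.

Apply it first to $A'$. Since $e^x-1\le\frac32x$ on $[0,\frac13]$,
$$\mu(A'_s\setminus A')\le ve^{c(s)}(e^{Hs}-1)\le v/2.$$
Hence $E=M\setminus A'_s$ has measure at least $v/2$.

Next choose $t\ge0$ with $ve^{c(t)+Ht}=\frac12$. Applying (3) to $A$ gives
$$\mu(A_t)\le v+ve^{c(t)}(e^{Ht}-1)\le\tfrac12 .$$
Hence $F=M\setminus A_t$ has measure at least $\frac12$.

Every path from $E$ to $F$ crosses $\partial A=A\cap A'$. So $d(x,F)\ge d(x,A')+t>s+t$ for $x\in E$. Consequently
$$\alpha_\mu(s+t)\ge\frac v2=\frac14e^{-c(t)-Ht}\ge\frac14e^{-c(t)-\lambda t},$$
contrary to the hypothesis. ∎

## 5. Proof of Theorem A

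### The lower bound

Fix $L\ge0$ and put $w=\inf\{\mu(B(z,1)):\rho(z)\le L+1\}>0$. For small $v$, define $r>L+1$ by $\psi(r)=\log(1/v)$, and set $u=\mu(\rho>r)$. As $v\to0$, we have $r\to\infty$ and
$$u\le v\int_{\rho>r}e^{\psi(\rho)}d\mu=o(v).$$

A set $A$ with $\mu(A)>u$ contains a point $x$ with $\rho(x)\le r$. On a minimizing geodesic from $o$ to $x$, take $z$ with $\rho(z)=\min(\rho(x),L+1)$. Then $d(x,z)\le r-L-1$, so $B(z,1)\subset A_{r-L}$.

Theorem B(i) therefore applies with $R=r-L$. For small $v$ it gives
$$I(v)\ge\frac{(1-o(1))\,v}{r-L}\Big(\psi(r)-c(r-L)+\log\frac w2\Big)_+ .$$
Divide by $v\psi(r)^\beta$, let $v\to0$, and take the supremum over $L$. This proves (i).

### The extremal examples

Assume $\Lambda<\infty$. We first work on $\mathbb R$.

**Step 1: construction.** We define an even continuous function $U$ on successive blocks $[x_{j-1},x_j]$, starting from $x_0=0$ and $U(0)=\psi(1)$. Given $U$ on $[0,x_{j-1}]$, put
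$$N_{j-1}=\max\Big(1,\sup_{[0,x_{j-1}]}U'\Big),\qquad s_j=j^2+2,$$
with $N_0=1$. For a large number $r_j$, to be chosen below, set
$$x_j=r_j-1,\quad T_j=x_j-x_{j-1},\quad k_j=\frac{2c(T_j)}{T_j^2},\quad H_j=\Big(\Lambda_++\frac3j\Big)\psi(r_j)^\beta,$$
and define
$$U'(x)=H_j+k_j(x_j-s_j-x)_+\qquad(x_{j-1}<x<x_j).$$
Thus $U$ is increasing and concave on the block, and affine on its last $s_j$ units. Since $c(t)/t$ is non-decreasing, the increment $\Delta_j=U(x_j)-U(x_{j-1})$ satisfies
$$\Delta_j=H_jT_j+c(T_j)(1-s_j/T_j)^2\ge H_jT_j+c(T_j-2s_j).$$

Use the definition of $\Lambda$ with $L=x_{j-1}+1+2s_j$. It gives arbitrarily large $r_j$ with
$$\psi(r_j)\le c(T_j-2s_j)+\Big(\Lambda_++\frac1j\Big)r_j\psi(r_j)^\beta .$$
As $r_j\to\infty$, we have $T_j/r_j\to1$ and $\psi(r_j)/r_j\to\infty$. We may therefore choose such an $r_j$ with
$$T_j\ge3js_j,\qquad \psi(r_j)\ge js_j,\qquad \Delta_j\ge\psi(r_j)+\frac{T_j}j,\qquad \Delta_j\ge N_{j-1}T_j.\tag4$$
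On each block $U$ lies above its chord. So the last condition yields
$$U(y)\ge U(x_j)+N_j(y-x_j)\qquad(y\ge x_j).\tag5$$

**Step 2: the defect.** We claim that $\mathcal D_U(x,y)\le c(|x-y|)$ for all $y$, whenever $|x|$ is interior to a block. By symmetry, assume $x_{j-1}<x<x_j$.

- If $y$ is in the same block, then $\mathcal D_U(x,y)\le k_j|x-y|^2/2\le c(|x-y|)$, because $c(t)/t^2$ is non-increasing.

- If $y>x_j$, then (5) and $U'(x)\le N_j$ give $\mathcal D_U(x,y)\le\mathcal D_U(x,x_j)\le c(y-x)$.

- If $y<x_{j-1}$, put $\ell=x-x_{j-1}$ and $t=x_{j-1}-y$. We have
$$U'(x)+\frac{k_j\ell}2\ge H_j+\frac{k_j(T_j-s_j)}2\ge\frac{\Delta_j}{T_j}\ge N_{j-1}.$$
Also $U'\le N_{j-1}$ almost everywhere on $(-\infty,x_{j-1})$, and $k_j\ell/2\le c(\ell)/\ell$. Therefore
$$\mathcal D_U(x,y)\le c(\ell)+t\big(N_{j-1}-U'(x)\big)\le c(\ell)+t\,\frac{c(\ell)}\ell\le c(\ell+t).$$

**Step 3: integrability.** The function $G(x)=U(x)-\psi(x+1)$ is concave on each block, and $G(0)=0$. By (4), $G(x_j)-G(x_{j-1})\ge T_j/j\ge1$. So $G(x)\ge j-1+(x-x_{j-1})/j$ on block $j$, and
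$$\int_{\mathbb R} e^{\psi(|x|+1)-U(x)}dx\le2\sum_{j\ge1}je^{1-j}<\infty .$$

**Step 4: smoothing.** Let $W=U*\eta$, where $\eta$ is a smooth even probability density supported in $[-1,1]$. Averaging the inequality of Step 2 gives $\mathcal D_W(x,y)\le c(|x-y|)$ and $W\ge U-c(1)$. Thus the probability measure $\mu=Z^{-1}e^{-W}dx$ satisfies $(D_c)$ and $\int e^{\psi(|x|+1)}d\mu<\infty$.

**Step 5: the profile.** Put $a_j=x_j-s_j+1$. On $[a_j,a_j+j^2]$, the function $W$ equals $U$ and has slope $H_j\ge3/j$.

The half-line $[a_j,\infty)$ has perimeter $q_j=Z^{-1}e^{-U(a_j)}$. Its measure $v_j$ satisfies
$$\frac{q_j}{H_j}(1-e^{-3j})\le v_j\le e^{c(1)}s_jq_j,$$
where the upper bound uses (5).

By concavity and (4), $U(a_j)\ge(1-s_j/T_j)U(x_j)\ge(1-1/j)\psi(r_j)$. Also $\log s_j\le\psi(r_j)/j$. Hence $\log(1/v_j)\ge(1-o(1))\psi(r_j)$, and
$$\frac{I(v_j)}{v_j}\le(1+o(1))H_j,\qquad H_j\le(\Lambda_++o(1))\log^\beta\frac1{v_j}.\tag6$$
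Together with (i), this proves equality.

**Step 6: the functional inequalities.** Let $f_j(x)=\min(1,H_j(x-a_j)_+)$. Since $2/H_j\le j^2$,
$$\int (f_j')^2d\mu\le H_jq_j,\qquad \int f_j^2d\mu\ge\frac{q_j}{e^2H_j}.$$
So $\int(f_j')^2d\mu\le e^2H_j^2\int f_j^2d\mu$.

The support of $f_j$ has measure $v_j$. The Cauchy–Schwarz and Jensen inequalities therefore give
$$\mathrm{Var}_\mu f_j\ge(1-v_j)\int f_j^2d\mu,\qquad \mathrm{Ent}_\mu f_j^2\ge\log\frac1{v_j}\int f_j^2d\mu .$$
If $\Lambda\le0$, then (6) rules out the Poincaré inequality for $\beta=0$, and LSI for $\beta=\frac12$.

**Step 7: higher dimensions.** On $\mathbb R\times\mathbb R^{n-1}$, use the potential $W(x)+W_1(y)$, normalized by a constant. Here $W_1$ is an even mollification of the convex function $\psi(|y|^2+|y|)+|y|$, so it is convex and dominates that function. Convexity of $W_1$ preserves $(D_c)$. Integrability of $e^{\psi(|(x,y)|)}$ follows from
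$$|(x,y)|\le\max\big(|x|+1,\ |y|^2+|y|\big).$$
The sets and functions of Steps 5 and 6, taken to depend only on $x$, finish the proof. ∎

## 6. Proof of Theorem C

Put $w=\mu(B(o,1))$. Let $v<w/2$ and $H>I(v)/v$. The Lemma with $u=0$ gives a region $A$ with
$$0<\mu(A)\le v,\qquad P(A)\le Hv,\qquad H_A\le H.$$
The constants $C_i$ below do not depend on $v$ or $H$.

**Step 1: the region is not too far away.** Let $\ell=d(o,A)$. Choose $r_0\ge1$ so that the bound on $\mathcal L\rho$ holds for $\rho\ge r_0$, off the cut locus. Suppose $\ell>r_0$, and take $x\in A$ nearest to $o$. Then $x\in\Sigma$ and $\gamma_x(\ell)=o$.

For small $t>0$, the point $z=\gamma_x(t)$ is interior to a minimizing geodesic from $o$, so it is not in the cut locus of $o$. Also $d_A=d(\cdot,A)$ is $C^2$ near $z$, since $\partial A$ is $C^2$ near $x$. The function $\rho+d_A$ attains its minimum $\ell$ at $z$. Hence
$$\mathcal Ld_A(z)\ge-\mathcal L\rho(z)\ge\varepsilon(\ell-t)^p.$$
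As $t\to0$, the left side tends to $H_A(x)\le H$. So, whether or not $\ell>r_0$,
$$\ell+3\le C_1(1+H)^{1/p}.\tag7$$

**Step 2: the Jacobian.** Suppose $\gamma_x(t)\in B(o,1)$, where $x\in\Sigma$ and $t<\tau(x)$. Then $t\le\ell+1$, and
$$t-s\le1+\rho(\gamma_x(s))\le t-s+2\qquad(0\le s\le t).\tag8$$
By (1), on $[0,t]$ we have
$$m'\le\frac{b^2-m^2}{n-1},\qquad b=\sqrt{C(n-1)}\,(t+2)^p.$$
Thus $m$ can increase only while it lies in $[-b,b]$. It follows that $m(s)-m(0)\le2b$, whatever the value of $m(0)$.

Now integrate the Hessian bound, using the left side of (8) if $p\le1$ and the right side if $p\ge1$. This gives
$$(V\circ\gamma_x)'(s)-(V\circ\gamma_x)'(0)\ge-\frac Cp(t+2)^p .$$
Together, the two estimates give $(\log J_x)'(s)\le H+C_2(t+2)^p$. By (7),
$$\log J_x(t)\le C_3(1+H)^{1+1/p}.$$

**Step 3: conclusion.** Apply (2) to $E=B(o,1)\setminus A$:
$$\frac w2\le Hv\,(\ell+1)\,e^{C_3(1+H)^{1+1/p}}\le v\,e^{C_4(1+H)^{1+1/p}}.$$
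Letting $H\downarrow I(v)/v$ proves the inequality for small $v$. The positive lower bound for $I$ on compact intervals extends it to $(0,\frac12]$.

Finally, assume (W). As in [W2, Lemma 2.1], use Laplacian comparison and integrate $\mathrm{Hess}\,V$ along geodesics from $o$. For $\rho\ge1$, off the cut locus, this gives
$$\Delta\rho\le\sigma\sqrt{n-1}\,\rho+C_5,\qquad \langle\nabla V,\nabla\rho\rangle\ge\delta\rho-C_5.$$
Also $\mathrm{Hess}\,V$ is bounded below on $M$. If $\delta>\sigma\sqrt{n-1}$, the hypotheses of the theorem therefore hold with $p=1$, and LSI follows. So $\theta_0\le1$. Wang's example [W2, Ex. 1.1] gives $\theta_0\ge1$. ∎

## 7. Proof of Theorem D

We use the above-tangent lemma [BK, Thm 7.1], adapted there from [CMS]. Let $g,g_0$ be smooth compactly supported probability densities with respect to $\mu$. Let $T$ be the quadratic optimal transport from $g\mu$ to $g_0\mu$, and let $\gamma^x$ be its geodesic from $x$ to $T(x)$. Then
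$$\mathrm{Ent}_\mu g\le\mathrm{Ent}_\mu g_0+\int d(x,T(x))\,|\nabla g|\,d\mu+\int\mathcal D(\gamma^x)\,g\,d\mu .$$

**Step 1: a weighted inequality.** Fix $g_0$ supported in $B$, and put $b=\sup_B\rho$. Then $d(x,T(x))\le\rho(x)+b$ and $\mathcal D(\gamma^x)\le\Phi(x)$. Entropy duality gives
$$(1+\varepsilon)\int\Phi g\,d\mu\le\mathrm{Ent}_\mu g+\log\int e^{(1+\varepsilon)\Phi}d\mu .$$
By homogeneity, every smooth compactly supported $g\ge0$ therefore satisfies
$$\frac\varepsilon{1+\varepsilon}\,\mathrm{Ent}_\mu g\le\int(\rho+b)|\nabla g|\,d\mu+C\int g\,d\mu.\tag9$$
By the usual smooth approximation, (9) extends to bounded compactly supported $g\ge0$ of bounded variation.

**Step 2: a cutoff.** Let $\mu(A)=v\le\frac12$ and $P(A)<\infty$. Put
$$r=r(v/2),\qquad g=\mathbf 1_A\min\big(1,(2-\rho/r)_+\big).$$
Then $\int g\,d\mu\ge v/2$ and $g$ vanishes off $A$. So Jensen's inequality gives $\mathrm{Ent}_\mu g\ge\frac v2\log\frac1v$. By (9),
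$$\frac{\varepsilon}{2(1+\varepsilon)}\,v\log\frac1v\le(2r+b)\Big(P(A)+\frac vr\Big)+Cv .$$
Since $r\ge r(1/4)>0$, there is $\kappa_1>0$ such that, for all small $v$,
$$I(v)\ge\kappa_1\frac{v\log(1/v)}{r(v/2)}.\tag{10}$$

**Step 3: replacing $r(v/2)$ by $r(v)$.** The coarea formula and (10) give
$$\frac v2=\int_{r(v)}^{r(v/2)}P(\{\rho>t\})\,dt\ge\big(r(v/2)-r(v)\big)\,\frac{\kappa_1v\log(1/v)}{2\,r(v/4)} .$$
Hence $r(v/4)\ge4\big(r(v/2)-r(v)\big)$ for all sufficiently small $v$.

Suppose $r(v/2)>2r(v)$ for one such $v$. Then $r(v/4)>2r(v/2)$, and by induction $r(2^{-k}v)>2^kr(v)$ for all $k\ge1$. This contradicts
$$u\,r(u)\le\int_{\rho>r(u)}\rho\,d\mu\to0\qquad(u\to0).$$
So $r(v/2)\le2r(v)$, and (10) proves the theorem for small $v$. The remaining values are covered by §3. ∎

**The question of Barthe and Kolesnikov.** Let $c:\mathbb R^n\to[0,\infty)$ be convex and superlinear, but not necessarily radial. Suppose
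$$\mathcal D_V(x,y)\le c(y-x),\qquad e^{(1+\varepsilon)c(y-x)}\in L^1(\mu\otimes\mu).$$
By Fubini's theorem, there are affinely independent points $y_0,\dots,y_n$ with $e^{(1+\varepsilon)c(y_i-\cdot)}\in L^1(\mu)$. In particular $\rho\in L^1(\mu)$. Let $B$ be a ball in their convex hull, and put $\Phi(x)=\max_ic(y_i-x)$. By convexity of $c$, Theorem D applies.

Its conclusion is that of [BK, Prop. 5.10], and [BK, Thm 5.11] follows from it by Markov's inequality. Both therefore hold with $1+\varepsilon$ in place of $3+\varepsilon$. On $\mathbb R^n$ the proof can use [BK, Lemma 5.1] as the above-tangent lemma, so it needs no second derivatives of $V$.
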